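# The probability that k elements generate an open subgroup of a pro-p group

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a profinite group $G$, let $Q(G,k)$ be the probability that $k$ random elements generate an open subgroup. For every prime $p$ we construct a just infinite pro-$p$ group which has arbitrarily small open subgroups on two generators, although $Q(G,k)<1$ for all $k$. This solves a problem of Shalev. We then determine the least $k$ with $Q(G,k)=1$ for every compact $p$-adic analytic group. It exceeds the lower rank by at most one, and equals it for pro-$p$ groups with $p$ odd. This answers a question of Klopsch, Vannacci and Veronelli. The proofs use groups acting on trees, a branching process, and Lie algebra cohomology. The last two sections contain examples and an account of earlier work.

**MSC 2020:** Primary 20E18, 20P05; Secondary 20E08, 22E20.

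**Key words:** Random generation, Haar measure, lower rank, branch groups, $p$-adic analytic groups.

## 1. Stating the problem

Let $G$ be a countably based profinite group. Subgroups, including commutator subgroups, are closed, and generation is topological. Write $Q(G,k)$ for the Haar measure of
$$\{(g_1,\dots,g_k)\in G^k:\ \langle g_1,\dots,g_k\rangle\text{ is open in }G\}.$$

The *probabilistic virtual rank* $\operatorname{pvr}(G)$ is the least $k$ with $Q(G,k)=1$. The *lower rank* $\operatorname{lr}(G)$ is the least $k$ such that every open subgroup contains a $k$-generated open subgroup. Either number is $\infty$ if no such $k$ exists. Open sets have positive measure, so $\operatorname{lr}(G)\le\operatorname{pvr}(G)$.

**Question.** *If a pro-$p$ group has finite lower rank, must some fixed number of random elements generate an open subgroup almost surely?*

This is Problem 22 of Shalev [15]; see [9, §1.2], where it is recorded as open. For $p$-adic analytic pro-$p$ groups both invariants are finite, and [9, Question 7.5] asks whether their difference is bounded. We answer both questions.

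Recall that an infinite profinite group is *just infinite* if all its nontrivial normal subgroups are open.

**Theorem 1.1.** (Finite lower rank without almost sure generation) *For every prime $p$ there is a just infinite pro-$p$ group $G$ with*
$$\operatorname{lr}(G)=2\qquad\text{and}\qquad Q(G,k)<1\ \text{ for all }k.$$

For a Lie algebra $\mathfrak g$, let $d(\mathfrak g)$ be its minimal number of generators, and put $\mathfrak g^{\rm ab}=\mathfrak g/[\mathfrak g,\mathfrak g]$.

**Theorem 1.2.** (The analytic case) *Let $G$ be an infinite compact $p$-adic analytic group with Lie algebra $\mathfrak g$. Then $\operatorname{pvr}(G)\le\operatorname{lr}(G)+1$, and the following conditions are equivalent:*

(1) $\operatorname{pvr}(G)=\operatorname{lr}(G)+1$.

(2) *$\dim\mathfrak g^{\rm ab}=d(\mathfrak g)$, and some element of $G$ acts on $\mathfrak g^{\rm ab}$ as a scalar different from $1$.*

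*In particular, $\operatorname{pvr}(G)=\operatorname{lr}(G)$ if $G$ is a pro-$p$ group and $p$ is odd.*

Sections 2 and 3 prove Theorem 1.1. Section 4 proves Theorem 1.2 and can be read independently.

## 2. Random elements acting on a tree

We first isolate the probabilistic part of the argument. The aim is to make a random subgroup have unboundedly many orbits on finite sets on which the whole group is transitive.

Let $P_1,P_2,\dots$ be finite $p$-groups. The sets $V_n=P_1\times\dots\times P_n$, $n\ge0$, are the levels of a rooted tree. Let $\Gamma$ be the infinitely iterated wreath product of the $P_n$ in their regular actions. This is a pro-$p$ group. An element $g\in\Gamma$ is a family of *labels* $g[v]\in P_{n+1}$, for $v\in V_n$ and $n\ge0$, and it acts on the right by
$$(v,x)^g=(v^g,\ x\,g[v]).$$
Thus $(gh)[v]=g[v]\,h[v^g]$.

For $G\le\Gamma$, let $\operatorname{St}_G(n)$ be the kernel of the action on $V_n$. These groups form a neighborhood basis of the identity. For $n\ge1$ put
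$$O_n=\{(x_1,\dots,x_n)\in V_n:\ x_n\ne1\}.$$
Throughout this section and the next, we use the numbers
$$t_1=p^2,\qquad t_{n+1}=p^{t_n},\qquad q_n=t_n^2 .$$

**Proposition 2.1.** *Let $G\le\Gamma$, and assume the following for all $n\ge1$:*

(a) *$P_n$ has an elementary abelian subgroup $A_n$ of order $p^{q_n}$ and index $q_n$.*

(b) *$G$ is transitive on $V_n$.*

(c) *The homomorphism $\operatorname{St}_G(n)\to P_{n+1}^{O_n}$, $g\mapsto(g[v])_{v\in O_n}$, is surjective.*

*Then for every $k\ge1$ and all sufficiently large $m$,*
$$Q(\operatorname{St}_G(m),k)\le 2e^{-m}.$$
*In particular, $Q(G,k)<1$ for all $k$.*

**Proof.** Fix $k$, and put $s_n=\sqrt{t_n}$ and $\nu_n=p^{q_n/2}$. Take $m\ge 1$ so large that for all $n\ge m$,
$$s_n\,p^{ks_n}\le p^{t_n/2}=s_{n+1},\qquad q_{n+1}-ks_n\ge q_{n+1}/2, \tag{2.1}$$
$$\nu_n\,q_{n+1}^{-ks_n}=p^{\,t_n^2/2-2kt_n^{3/2}}\ge n. \tag{2.2}$$

Let $g_1,\dots,g_k$ be independent Haar random elements of $\operatorname{St}_G(m)$, and let $H$ be the subgroup they generate. For $n\ge m$ let $E_n$ be the following event:

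> $O_n$ contains at least $\nu_n$ pairwise disjoint nonempty $H$-invariant sets, each with at most $s_n$ elements.

The event $E_m$ is certain, since $H$ fixes $V_m$ pointwise and $|O_m|\ge|P_m|-1\ge\nu_m$.

Condition on the cosets of $g_1,\dots,g_k$ modulo $\operatorname{St}_G(n)$. These cosets determine whether $E_n$ holds. Suppose it does, and fix a family of sets witnessing it. Write $g_i=u_ir_i$, with fixed representatives $r_i$ and independent Haar random $u_i\in\operatorname{St}_G(n)$. For $v\in V_n$ we have $g_i[v]=u_i[v]\,r_i[v]$. By (c), the labels
$$g_i[v],\qquad 1\le i\le k,\quad v\in O_n,$$
are therefore independent and uniformly distributed in $P_{n+1}$.

Call a member $S$ of the family *good* if $g_i[v]\in A_{n+1}$ for all $i$ and all $v\in S$. This has probability $q_{n+1}^{-k|S|}\ge q_{n+1}^{-ks_n}$, independently for different members. By (2.2), the probability that no member is good is at most $e^{-n}$.

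Suppose that $S$ is good. Its $k|S|$ labels generate a subgroup $B\le A_{n+1}$ of order at most $p^{ks_n}$. For every left coset $xB$ in $P_{n+1}$, the set $S\times xB$ is $H$-invariant. It has at most $s_{n+1}$ elements by (2.1), and it lies in $O_{n+1}$ unless $xB=B$. The number of cosets other than $B$ is at least
$$q_{n+1}\,p^{\,q_{n+1}-ks_n}-1\ \ge\ 2\nu_{n+1}-1\ \ge\ \nu_{n+1}.$$
So $E_{n+1}$ holds.

Consequently all the events $E_n$ hold with probability at least $1-\sum_{n\ge m}e^{-n}\ge1-2e^{-m}$. In that case $H$ has at least $\nu_n$ orbits on $V_n$ for every $n\ge m$. By (b), a subgroup of finite index $j$ in $G$ has at most $j$ orbits on each level. Hence $H$ is not open.

The last assertion follows from
$$1-Q(G,k)\ \ge\ |G:\operatorname{St}_G(m)|^{-k}\bigl(1-Q(\operatorname{St}_G(m),k)\bigr)>0.\qquad\square$$

## 3. A just infinite group of lower rank two

We now construct a finitely generated group to which Proposition 2.1 applies.

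Let $\zeta$ be a primitive $p$-th root of unity and put $R=\mathbb Z[\zeta]$. Write $q_n=p^{j+1}$ and define
$$D_n=\bigl(R/(\zeta-1)^jR\bigr)\rtimes\langle\zeta\rangle,\qquad P_n=C_p\wr D_n,$$
where the wreath product is the regular one. The group $D_n$ has order $q_n$. It is generated by $(0,\zeta)$ and $(1,\zeta)$, both of order $p$, and its commutator subgroup is $(\zeta-1)R/(\zeta-1)^jR$. Hence:

- $P_n$ satisfies 2.1(a), with $A_n$ the base group.
- $P_n$ is generated by three elements $a_{n,1},a_{n,2},a_{n,3}$ of order $p$.
- The exponent of $P_n'$ tends to infinity with $n$.

Choose $c_{n,1},c_{n,2},c_{n,3}\in P_n$ such that the six elements $c_{n,i}^{\pm1}$ are distinct. For odd $p$ this is clearly possible. For $p=2$, use a cyclic subgroup of order $8$ in $D_n$.

Let $\Gamma_n$ be the iterated wreath product belonging to the sequence $P_n,P_{n+1},\dots$. Then $\Gamma_1=\Gamma$ and
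$$\Gamma_n=\Gamma_{n+1}^{P_n}\rtimes P_n .$$
We regard elements of the base group as functions $f\colon P_n\to\Gamma_{n+1}$. Conjugation by $u\in P_n$ is given by $f^u(xu)=f(x)$. For $i=1,2,3$ define $b_{n,i}\in\Gamma_{n+1}^{P_n}$ by
$$b_{n,i}(1)=b_{n+1,i},\qquad b_{n,i}(c_{n,i})=a_{n+1,i},\qquad b_{n,i}(x)=1\ \text{ otherwise}.$$
This recursion determines all labels of $b_{n,i}$, and it shows that $b_{n,i}^p=1$. Put
$$G_n=\langle a_{n,i},\,b_{n,i}:\ i=1,2,3\rangle,\qquad K_n=G_n',\qquad L_n=K_n\cap\Gamma_{n+1}^{P_n}.$$
By construction,
$$P_n\le G_n\le G_{n+1}^{P_n}\rtimes P_n\qquad\text{and}\qquad |G_n:K_n|\le p^6. \tag{3.1}$$
Our example is $G=G_1$.

**Lemma 3.1.** *For all $n$ the following hold:*

(i) *Evaluation at any $x\in P_n$ maps $L_n$ onto $G_{n+1}$.*

(ii) *$G_n$ is transitive on every level of its tree. In particular, it is infinite.*

(iii) $K_{n+1}^{P_n}\le K_n$.

(iv) *$G$ satisfies the hypotheses of Proposition 2.1.*

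**Proof.** Abbreviate $b_i=b_{n,i}$ and $c_i=c_{n,i}$. The function $b_i^u$ has the value $b_{n+1,i}$ at $u$, the value $a_{n+1,i}$ at $c_iu$, and is trivial elsewhere. For all $u,v\in P_n$ we have $b_i^u(b_i^v)^{-1}\in L_n$.

(i) Take $u\in\{x,c_i^{-1}x\}$ and $v\notin\{x,c_i^{-1}x\}$. The values of $b_i^u(b_i^v)^{-1}$ at $x$ then run through the six generators of $G_{n+1}$.

(ii) This follows from (i) and $P_n\le G_n$, by induction on the level.

(iii) The six elements $b_i$ and $b_i^{c_i^{-1}}$ take the six generators of $G_{n+1}$ as their values at $1$. Their supports are the sets $\{1,c_i^{\pm1}\}$, any two of which meet only in $1$. So their commutators are supported at $1$, and have there the commutators of the generators of $G_{n+1}$ as values.

Consider the set of $y\in G_{n+1}$ for which the function with value $y$ at $1$, trivial elsewhere, lies in $K_n$. By (i), it is a normal subgroup of $G_{n+1}$. It therefore contains $K_{n+1}$. Now conjugate by $P_n$.

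(iv) Only (c) remains to be checked. By (iii), $K_n^{V_{n-1}}\le G$, whence $L_n^{V_{n-1}}\le\operatorname{St}_G(n)$. For $1\ne x\in P_n$, the element
$$b_i^{\,c_i^{-1}x}\bigl(b_i^{\,c_i^{-1}}\bigr)^{-1}\in L_n$$
has the label $a_{n+1,i}$ at the vertex $x$, and the trivial label at every vertex of $P_n\setminus\{1,x\}$. The images of these elements generate $P_{n+1}^{P_n\setminus\{1\}}$. Applying this below each vertex of $V_{n-1}$ gives (c). $\square$

For $m>n$ put $V_{n,m}=P_n\times\dots\times P_{m-1}$. By (3.1) and Lemma 3.1(iii), if $X$ is open in $K_m$, then $X^{V_{n,m}}$ is an open subgroup of $G_n$. The subgroups $K_m^{V_{n,m}}$ form a neighborhood basis of the identity in $G_n$.

**Lemma 3.2.** (i) *Every open subgroup of $G_n$ has an open commutator subgroup.*

(ii) *$G_n$ is just infinite.*

**Proof.** (i) The group $C=[K_{m+1},G_{m+1}]$ is open in $K_{m+1}$, because $K_{m+1}/C$ is abelian and is generated by finitely many commutators of order at most $p$. Take commutators of $L_m$ with the individual factors of $K_{m+1}^{P_m}$. By Lemma 3.1(i) and (iii), we obtain $C^{P_m}\le K_m'$. Thus $K_m'$ is open in $G_m$ for every $m$.

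An open subgroup of $G_n$ contains some $K_m^{V_{n,m}}$. Its commutator subgroup then contains the open subgroup $(K_m')^{V_{n,m}}$.

(ii) Let $N$ be normal in $G_n$ and let $1\ne g\in N$. Choose $m$ and a vertex $v\in V_{n,m}$ moved by $g$. Let $y,z$ belong to the copy of $K_m$ at $v$. Then $y^g$ commutes with both $y$ and $z$, so
$$[y^{-1},z]=[[y,g],z]\in N .$$
Hence $N$ contains the copy of $K_m'$ at $v$. By transitivity and (3.1), it contains $(K_m')^{V_{n,m}}$. $\square$

By (i), the commutator $[X,Y]\ge(X\cap Y)'$ of two open normal subgroups of $G_n$ is open. Statement (i) also carries over to finite direct powers of $G_n$.

**Lemma 3.3.** *Let $r=1+6p^6$. For all $n,m\ge1$, the direct power $K_n^m$ has an $r$-generated open subgroup.*

**Proof.** Choose distinct elements $y_1,\dots,y_m\in K_n$. Let $J\le G_n^m$ be generated by the diagonal copy of $G_n$ and by $y=(y_1,\dots,y_m)$. Then $J$ is $7$-generated and projects onto each factor. We claim that it is open. We may assume $m\ge2$.

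Let $N_j$ be the kernel of the $j$-th projection on $J$. It contains $y\,(y_j,\dots,y_j)^{-1}$. For $i\ne j$, the $i$-th projection of $N_j$ is thus a nontrivial normal subgroup of $G_n$, and so it is open.

Fix $i$ and form an iterated commutator of all the groups $N_j$ with $j\ne i$. It lies in their intersection, hence in the $i$-th factor, and its projection to that factor is open. So $J$ contains an open subgroup of every factor, which proves the claim.

Finally, $J\cap K_n^m$ has index at most $p^6$ in $J$, since $y\in K_n^m$. By the Schreier bound it is $r$-generated. $\square$

To pass from $r$ generators to two, we use the wreath product device of B. H. Neumann and H. Neumann [14].

**Proposition 3.4.** $\operatorname{lr}(G)=2$.

**Proof.** Let $U$ be open in $G$. Choose $n$ so large that $\operatorname{St}_G(n-1)\le U$ and $P_n'$ contains an element $z$ of order $f>2^{r+1}$. Put
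$$x=(z,\dots,z)\in K_n^{V_{n-1}}\le U .$$
Conjugation by $x$ permutes the coordinates of $K_{n+1}^{V_n}\le U$ in cycles of length $f$. We may therefore write
$$K_{n+1}^{V_n}=Y^{\mathbb Z/f\mathbb Z},\qquad Y=K_{n+1}^{|V_n|/f},$$
with $x$ acting as the shift.

By Lemma 3.3, $Y$ has an open subgroup $M=\langle h_1,\dots,h_r\rangle$. Define $y\in Y^{\mathbb Z/f\mathbb Z}$ by $y(2^i)=h_i$ for $1\le i\le r$, and let $y$ be trivial elsewhere. We show that $H=\langle x,y\rangle\le U$ is open.

For each $i$, the group $H$ contains a shift $y_i$ of $y$ with $y_i(0)=h_i$ and with support in $\{2^l-2^i:1\le l\le r\}$. For $i\ne j$ these sets meet only in $0$. Indeed, since $f>2^{r+1}$, a congruence $2^l-2^i\equiv2^{l'}-2^j\pmod f$ gives $2^l+2^j=2^{l'}+2^i$, and hence $l=i$.

So $[y_i,y_j]$ is supported at $0$, where its value is $[h_i,h_j]$. Conjugating by the $y_l$, we see that $H$ contains the copy of $M'$ at $0$. Conjugating by $x$, we get $(M')^{\mathbb Z/f\mathbb Z}\le H$. This subgroup is open by Lemma 3.2(i).

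Thus $\operatorname{lr}(G)\le2$. By the same lemma no open subgroup is abelian, so equality holds. $\square$

Lemmas 3.1 and 3.2 and Propositions 2.1 and 3.4 give the following form of Theorem 1.1.

**Main Theorem 3.5.** *The group $G$ is a just infinite pro-$p$ group of lower rank $2$. For every $k$,*
$$\lim_{m\to\infty}Q(\operatorname{St}_G(m),k)=0\qquad\text{and}\qquad Q(G,k)<1.\qquad\square$$

## 4. Analytic groups and cocycles

Now let $G$ be an infinite compact $p$-adic analytic group with Lie algebra $\mathfrak g$ over $\mathbb Q_p$. We use the following standard facts from [6].

- Closed subgroups and quotients of $G$ are analytic, and so are continuous homomorphisms between $p$-adic analytic groups. A subgroup is open exactly when its Lie algebra is $\mathfrak g$.
- $G$ has an open normal uniform subgroup $N$. The logarithm identifies $N$ with a lattice $\Lambda\subseteq\mathfrak g$ under the Campbell–Hausdorff product. Here $[\Lambda,\Lambda]\subseteq p\Lambda$, and $[\Lambda,\Lambda]\subseteq4\Lambda$ if $p=2$.
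- For a subalgebra $\mathfrak b\le\mathfrak g$, the set $\exp(\mathfrak b\cap\Lambda)$ is a subgroup with Lie algebra $\mathfrak b$ [6, Proposition 4.31]. It is normal in $G$ if $\mathfrak b$ is a $G$-invariant ideal.

For $\mathbf g=(g_1,\dots,g_k)\in G^k$ we write $H=\langle g_1,\dots,g_k\rangle$, and $\mathfrak h$ for the Lie algebra of $H$. The group $H$ acts on $\mathfrak g/\mathfrak h$ through the adjoint representation. The symbol $Z^1$ denotes $1$-cocycles, which for groups are taken to be continuous.

The first lemma expresses that, for almost every tuple, no perturbation increases $\dim\mathfrak h$ to first order.

**Lemma 4.1.** *For almost all $\mathbf g\in G^k$, the map*
$$Z^1(H,\mathfrak g/\mathfrak h)\to(\mathfrak g/\mathfrak h)^k,\qquad c\mapsto(c(g_1),\dots,c(g_k)),$$
*is bijective.*

**Proof.** Injectivity is clear. For surjectivity, it suffices to work in one coset $\Omega$ of $N^k$. Let $F$ be the abstract free group of rank $k$, and let $F_0$ be the kernel of the homomorphism $F\to G/N$ determined by $\Omega$. For $w\in F_0$, the function
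$$X_w(\mathbf g)=\log w(\mathbf g)$$
is analytic on $\Omega$. The elements $w(\mathbf g)$, $w\in F_0$, are dense in $H\cap N$, so the vectors $X_w(\mathbf g)$ span $\mathfrak h$.

Fix a basis of $\mathfrak g$, and consider all minors $\Delta$ of matrices whose columns are among the $X_w$. There are countably many. For each of them, the set where $\Delta=0$ and $d\Delta\ne0$ is a submanifold of codimension one, and hence is null. Take $\mathbf g$ outside all these sets.

Given $v_1,\dots,v_k\in\mathfrak g$, put $g_i(t)=\exp(tv_i)g_i$ for small $t\in\mathbb Q_p$. For $w\in F$, let $c(w)\in\mathfrak g$ be the derivative of $w(\mathbf g(t))\,w(\mathbf g)^{-1}$ at $t=0$. Then
$$c(ww')=c(w)+\operatorname{Ad}(w(\mathbf g))\,c(w'),$$
and $c$ takes the values $v_i$ on the free generators. For $w\in F_0$, write $X_w$ and $\dot X_w$ for the value and the derivative of $X_w(\mathbf g(t))$ at $t=0$. The formula for the derivative of the exponential map gives
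$$c(w)=\sum_{j\ge0}\frac{(\operatorname{ad}X_w)^j}{(j+1)!}\,\dot X_w . \tag{4.1}$$

Choose a basis $X_{w_1},\dots,X_{w_s}$ of $\mathfrak h$, and define a linear map $\varphi\colon\mathfrak h\to\mathfrak g/\mathfrak h$ by $\varphi(X_{w_i})=\dot X_{w_i}+\mathfrak h$. Let $w\in F_0$ and write $X_w=\sum\lambda_iX_{w_i}$. All minors of size $s+1$ vanish at $\mathbf g$. By the choice of $\mathbf g$, so do their derivatives. Therefore
$$X_{w_1}\wedge\dots\wedge X_{w_s}\wedge\Bigl(\dot X_w-\sum\lambda_i\dot X_{w_i}\Bigr)=0 ,$$
that is, $\dot X_w+\mathfrak h=\varphi(X_w)$.

Let $\bar c$ be the reduction of $c$ modulo $\mathfrak h$. By (4.1), for $w\in F_0$ we have $\bar c(w)=\Psi(w(\mathbf g))$, where
$$\Psi(h)=\sum_{j\ge0}\frac{(\operatorname{ad}\log h)^j}{(j+1)!}\,\varphi(\log h),\qquad h\in H\cap N .$$
The function $\Psi$ is continuous and $\Psi(1)=0$. So $\bar c$ vanishes on the kernel of $F\to H$, and descends to the dense image of $F$. On a coset $uF_0$ it is given by
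$$\bar c(uw)=\bar c(u)+\operatorname{Ad}(u(\mathbf g))\,\Psi(w(\mathbf g)).$$
It therefore extends to a continuous cocycle on $H$, with the value $v_i+\mathfrak h$ at $g_i$. $\square$

**Lemma 4.2.** *Let $\mathbf g$ satisfy the conclusion of Lemma 4.1, and let $W$ be an irreducible subquotient of the $H$-module $\mathfrak g/\mathfrak h$.*

(i) *If $W^{\mathfrak h}=0$ or $W^H=W$, then $\dim Z^1(\mathfrak h,W)\ge k\dim W$.*

(ii) *Otherwise $\mathfrak h$ acts trivially on $W$, the group $H$ does not, and*
$$\dim\operatorname{Hom}_H(\mathfrak h^{\rm ab},W)\ge(k-1)\dim W .$$

**Proof.** A cocycle whose values on the generators lie in a submodule takes all its values there. Hence Lemma 4.1 gives $\dim Z^1(H,W)=k\dim W$.

A cocycle $c$ defines a continuous, hence analytic, homomorphism $H\to W\rtimes H$. Differentiation yields a linear map $Z^1(H,W)\to Z^1(\mathfrak h,W)$. If $c$ is in its kernel, then $c$ vanishes on an open normal subgroup $H_0$. It is then a cocycle of the finite group $H/H_0$ with values in $W^{H_0}\subseteq W^{\mathfrak h}$, and so it is the coboundary of a vector in $W^{\mathfrak h}$. The image of the differentiation map thus has dimension at least
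$$k\dim W-\dim W^{\mathfrak h}+\dim W^H .$$
This proves (i).

Both $W^{\mathfrak h}$ and $W^H$ are $H$-submodules. In the remaining case we therefore have $W^{\mathfrak h}=W$ and $W^H=0$. An open normal subgroup of $H$ then acts trivially on $W$. For $x$ in that subgroup, $c(hxh^{-1})=h\cdot c(x)$ for all $h\in H$. So the derivative of $c$ belongs to $\operatorname{Hom}_H(\mathfrak h^{\rm ab},W)$, and (ii) follows. $\square$

We treat the semisimple case first. It requires the following form of a theorem of Borel and Tits [4, §3]. *In characteristic zero, a nontrivial connected unipotent subgroup $U$ of a connected semisimple algebraic group lies in a proper parabolic subgroup which is invariant under every automorphism preserving $U$.*

**Lemma 4.3.** *Let $\mathfrak g\neq0$ be semisimple and $k\ge2$. For almost all $\mathbf g\in G^k$, there is no nonzero $H$-invariant subalgebra of $\mathfrak g$ consisting of $\operatorname{ad}$-nilpotent elements.*

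**Proof.** Let $\mathbf A$ be the algebraic group $\operatorname{Aut}(\mathfrak g)$, considered over an algebraic closure of $\mathbb Q_p$. A subalgebra as in the statement exponentiates to a nontrivial connected unipotent subgroup of $\mathbf A^\circ$. By the theorem just quoted, the elements $\operatorname{Ad}g_i$ then normalize a common proper parabolic subgroup $\mathbf P$ of $\mathbf A^\circ$.

There are finitely many conjugacy classes of such $\mathbf P$, and $N_{\mathbf A}(\mathbf P)$ has the same dimension as $\mathbf P$. The tuples normalizing some conjugate of $\mathbf P$ form a constructible set of dimension at most
$$(\dim\mathbf A-\dim\mathbf P)+k\dim\mathbf P<k\dim\mathbf A .$$
On each component of $\mathbf A^k$, these tuples thus lie in the zero set of a nonzero regular function. By smoothness, that function has a nonzero Taylor series at each $\mathbb Q_p$-point of the component, so its zeros form a null set. Finally, $\operatorname{Ad}\colon G\to\mathbf A(\mathbb Q_p)$ is a local analytic isomorphism, and preimages of null sets are null. $\square$

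**Proposition 4.4.** *If $\mathfrak g$ is semisimple and $k\ge2$, then $Q(G,k)=1$.*

**Proof.** Let $\mathbf g$ satisfy the conclusions of Lemmas 4.1 and 4.3, and suppose $\mathfrak h\ne\mathfrak g$. The ideal $[\mathfrak h,\operatorname{rad}\mathfrak h]$ acts nilpotently in every finite-dimensional representation of $\mathfrak h$ [5, Chap. I, §5.3]. It is $H$-invariant, so it is zero by Lemma 4.3. Hence $\mathfrak h$ is reductive.

Let $W$ be a composition factor of the $H$-module $\mathfrak g/\mathfrak h$. Its socle as an $\mathfrak h$-module is $H$-invariant, so $W$ is semisimple over $\mathfrak h$. The cohomology of a reductive Lie algebra with coefficients in a semisimple module without nonzero invariants vanishes [8]. If $W^{\mathfrak h}=0$, we would therefore have $\dim Z^1(\mathfrak h,W)=\dim W$, contrary to Lemma 4.2(i). So $\mathfrak h$ acts trivially on every such $W$.

The center of $\mathfrak h$ consequently acts nilpotently on $\mathfrak g$, and it is zero by Lemma 4.3. Thus $\mathfrak h^{\rm ab}=0$, and $Z^1(\mathfrak h,W)=0$ for every composition factor $W$. This contradicts both alternatives of Lemma 4.2. $\square$

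Call $G$ *exceptional* if it satisfies condition (2) of Theorem 1.2.

**Main Theorem 4.5.** *Let $G$ be an infinite compact $p$-adic analytic group, and let $d=d(\mathfrak g)$. Then*
$$\operatorname{pvr}(G)=\begin{cases}d+1&\text{if $G$ is exceptional,}\\ d&\text{otherwise.}\end{cases}$$

**Proof.** *Lower bounds.* Let $k<d$. The logarithms of any $k$ elements of $N$ generate a proper subalgebra $\mathfrak b$. The elements then lie in $\exp(\mathfrak b\cap\Lambda)$, which is not open. Hence $Q(G,k)<1$.

Suppose that $G$ is exceptional. To show $Q(G,d)<1$ we may pass to a quotient, and so assume that $\mathfrak g$ is abelian of dimension $d$. Let $g\in G$ act on $\mathfrak g$ as a scalar different from $1$, and suppose that a tuple in $(gN)^d$ generates an open subgroup $H$. Then $H$ acts on $H\cap N\cong\mathbb Z_p^d$ through a nontrivial character $\chi$. Restriction to this subgroup of finite index gives
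$$H^1(H,\mathbb Q_p(\chi))\cong\operatorname{Hom}_H(H\cap N,\mathbb Q_p(\chi)),$$
which has dimension $d$. But the cocycles form a space of dimension at most $d$, and the coboundaries form a line. This is a contradiction, so no tuple in $(gN)^d$ generates an open subgroup.

*Upper bounds.* Let $k\ge d$ and suppose $Q(G,k)<1$. We must show that $k=d$ and that $G$ is exceptional.

Refine the derived series of $\operatorname{rad}\mathfrak g$ by the socle series of its factors as $\mathfrak g$-modules. This gives ideals
$$\operatorname{rad}\mathfrak g=\mathfrak a_0\supseteq\mathfrak a_1\supseteq\dots\supseteq\mathfrak a_m=0,$$
invariant under all automorphisms, such that each $\mathfrak a_j/\mathfrak a_{j+1}$ is abelian and is a semisimple $\mathfrak g$-module. For each $j$, choose a normal subgroup $B_j$ of $G$ with Lie algebra $\mathfrak a_j$.

Quotient maps preserve Haar measure. We can therefore choose $\mathbf g$ with the following properties:

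- $\mathfrak h\ne\mathfrak g$.
- The conclusion of Lemma 4.1 holds in every $G/B_j$.
- $\mathfrak h+\mathfrak a_0=\mathfrak g$.

The last property holds almost surely by Proposition 4.4, since $k\ge d\ge2$ whenever $\mathfrak a_0\ne\mathfrak g$.

Choose $j$ with $\mathfrak h+\mathfrak a_j=\mathfrak g\ne\mathfrak h+\mathfrak a_{j+1}$. Use bars for images modulo $B_{j+1}$ or $\mathfrak a_{j+1}$, and put $\mathfrak a=\mathfrak a_j/\mathfrak a_{j+1}$. Then $\bar{\mathfrak g}=\bar{\mathfrak h}+\mathfrak a$ and $\bar{\mathfrak h}\neq\bar{\mathfrak g}$.

Since $\mathfrak a$ is abelian, it is semisimple as an $\bar{\mathfrak h}$-module. It is then semisimple for an open subgroup of $\bar H$, and by averaging for $\bar H$ itself. So there is a decomposition into $\bar H$-modules
$$\mathfrak a=(\mathfrak a\cap\bar{\mathfrak h})\oplus W\oplus W'$$
with $W$ irreducible. The summands are ideals of $\bar{\mathfrak g}$. Hence
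$$\mathfrak l=\bar{\mathfrak g}/W'\cong W\rtimes\bar{\mathfrak h}$$
is a quotient of $\mathfrak g$, and is $d$-generated. Moreover, $W$ embeds in $\bar{\mathfrak g}/\bar{\mathfrak h}$, so Lemma 4.2 applies to it.

Every cocycle of $\bar{\mathfrak h}$ with values in $W$ inflates to a cocycle of $\mathfrak l$ vanishing on $W$. The projection $\mathfrak l\to W$ is a further cocycle. A cocycle is determined by its values on generators, so
$$\dim Z^1(\bar{\mathfrak h},W)<\dim Z^1(\mathfrak l,W)\le d\dim W\le k\dim W .$$
This excludes case (i) of Lemma 4.2.

We are therefore in case (ii). Then $\mathfrak l^{\rm ab}=W\oplus\bar{\mathfrak h}^{\rm ab}$, and
$$(k-1)\dim W\le\dim\operatorname{Hom}_{\bar H}(\bar{\mathfrak h}^{\rm ab},W)\le\dim\bar{\mathfrak h}^{\rm ab}\le d-\dim W. \tag{4.2}$$
The middle inequality holds because $W$ is irreducible, so that $\dim\operatorname{End}_{\bar H}W\le\dim W$.

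As $k\ge d$, it follows that $k=d$, that $\dim W=1$, and that equality holds throughout (4.2). Thus $\mathfrak l^{\rm ab}\cong W^d$ as an $H$-module. Since $\dim\mathfrak g^{\rm ab}\le d$, the surjection $\mathfrak g^{\rm ab}\to\mathfrak l^{\rm ab}$ is an isomorphism. The group $H$ acts nontrivially on the line $W$, so $G$ is exceptional. $\square$

**Proof of Theorem 1.2.** Lubotzky and Mann [11] proved that $\operatorname{lr}(G)=d(\mathfrak g)$. Theorem 4.5 therefore gives the inequality and the equivalence. The subgroup $N$ acts trivially on $\mathfrak g^{\rm ab}$, so a scalar as in (2) is a root of unity in $\mathbb Q_p$. If $G$ is a pro-$p$ group, its order is a power of $p$. For odd $p$, the only such root of unity in $\mathbb Q_p$ is $1$. $\square$

## 5. Examples

**Example 5.1.** Every finite lower rank $l\ge2$ occurs for a pro-$p$ group of infinite probabilistic virtual rank. Let $G$ be the group of Section 3, and consider $G\times\mathbb Z_p^l$. Its quotients $G$ and $\mathbb Z_p^l$ show that $\operatorname{pvr}=\infty$ and $\operatorname{lr}\ge l$.

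Conversely, let $H=\langle x,y\rangle$ be open in $G$, and let $e_1,\dots,e_l$ be a basis of $p^j\mathbb Z_p^l$. The elements
$$(x,e_1),\ (y,e_2),\ (1,e_3),\ \dots,\ (1,e_l)$$
generate a subgroup which contains $H'\times\{0\}$ and projects onto $p^j\mathbb Z_p^l$. It is open by Lemma 3.2(i), and it can be made arbitrarily small.

**Example 5.2.** Let $\lambda\ne1$ be a root of unity in $\mathbb Z_p$, and let $G=\mathbb Z_p^d\rtimes\langle\lambda\rangle$ with the scalar action. This group is exceptional, so $\operatorname{lr}(G)=d$ and $\operatorname{pvr}(G)=d+1$. For $p=2$ and $\lambda=-1$ it is a pro-$2$ group. The restriction to odd primes in the last sentence of Theorem 1.2 is therefore necessary. The group $\mathbb Z_p\rtimes C_2$ already appears in [9].

**Example 5.3.** Let $G=\operatorname{SL}_2(\mathbb Z_p)\wr T$ for a finite permutation group $T$. Its Lie algebra is semisimple, so $\operatorname{pvr}(G)=2$ by Proposition 4.4. This holds however many generators $T$, and hence $G$, requires.

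## 6. On the origin of the problem and earlier work

The probability $Q(G,k)$ was introduced by Mann [12] in his study of positively finitely generated groups. The lower rank comes from the theory of analytic groups, where Lubotzky and Mann [11] identified it with $d(\mathfrak g)$. Shalev [15, §5.3] observed that $Q(G,k)=1$ implies $\operatorname{lr}(G)\le k$, and raised the problem solved by Theorem 1.1. Profinite groups with finite lower rank and infinite probabilistic virtual rank were known, but none of them was a pro-$p$ group; see [9, §1.2].

Mann and Shalev [13] bounded $\operatorname{pvr}(G)$ in terms of the dimension for $p$-adic analytic pro-$p$ groups. Barnea and Larsen [2] obtained the value $2$ for compact open subgroups of semisimple groups over local fields. Proposition 4.4 is a version of their theorem in characteristic zero which allows outer automorphisms.

The closest earlier work is that of Klopsch, Vannacci and Veronelli [9], who introduced the name *probabilistic virtual rank*. They proved $\operatorname{pvr}=\operatorname{lr}$ for open subgroups of finitely generated powerful pro-$p$ groups and, when $p$ is odd, for finitely generated virtually nilpotent pro-$p$ groups. For odd $p$, Theorem 1.2 contains both statements. For $p=2$, and for groups that are not pro-$p$, it identifies exactly when equality fails.

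Several of our tools are established ones.

- Abért and Virág [1] studied the orbits of random tree automorphisms by means of branching processes.
- The use of rooted and directed generators, and the commutator arguments in Lemmas 3.1 and 3.2, belong to the theory of branch groups begun by Grigorchuk; see [3].
- Lemma 3.3 is close in spirit to the work of Klopsch and Vannacci [10] on direct products.
- The reduction to two generators uses the embedding method of [14].
- Reading tangent vectors to spaces of homomorphisms as cocycles goes back to Weil [16], and counting generators through complements and cocycles goes back to Gaschütz [7].

The group of Theorem 1.1 is not hereditarily just infinite, and we do not know whether an example with that property exists. We also leave open the question, raised in [9], of whether finite probabilistic virtual rank is preserved by finite direct products.

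## Literature

[1] Abért, M., and B. Virág, Dimension and randomness in groups acting on rooted trees, *J. Amer. Math. Soc.* **18** (2005), 157–192.

[2] Barnea, Y., and M. Larsen, Random generation in semisimple algebraic groups over local fields, *J. Algebra* **271** (2004), 1–10.

[3] Bartholdi, L., R. I. Grigorchuk, and Z. Šunić, Branch groups, in: *Handbook of Algebra*, Vol. 3, North-Holland, Amsterdam, 2003, pp. 989–1112.

[4] Borel, A., and J. Tits, Éléments unipotents et sous-groupes paraboliques de groupes réductifs. I, *Invent. Math.* **12** (1971), 95–104.

[5] Bourbaki, N., *Lie Groups and Lie Algebras*, Chapters 1–3, Springer, Berlin, 1989.

[6] Dixon, J. D., M. P. F. du Sautoy, A. Mann, and D. Segal, *Analytic Pro-p Groups*, Second Edition, Cambridge Univ. Press, Cambridge, 1999.

[7] Gaschütz, W., Die Eulersche Funktion endlicher auflösbarer Gruppen, *Illinois J. Math.* **3** (1959), 469–476.

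[8] Hochschild, G., and J.-P. Serre, Cohomology of Lie algebras, *Ann. of Math.* **57** (1953), 591–603.

[9] Klopsch, B., M. Vannacci, and D. Veronelli, Profinite groups of finite probabilistic virtual rank and automorphism orbit thinness, arXiv:2612.11405 (2026).

[10] Klopsch, B., and M. Vannacci, The lower rank of direct products of hereditarily just infinite groups, *Ann. Mat. Pura Appl.* **197** (2018).

[11] Lubotzky, A., and A. Mann, Powerful $p$-groups. II. $p$-adic analytic groups, *J. Algebra* **105** (1987), 506–515.

[12] Mann, A., Positively finitely generated groups, *Forum Math.* **8** (1996), 429–459.

[13] Mann, A., and A. Shalev, Simple groups, maximal subgroups, and probabilistic aspects of profinite groups, *Israel J. Math.* **96** (1996), 449–468.

[14] Neumann, B. H., and H. Neumann, Embedding theorems for groups, *J. London Math. Soc.* **34** (1959), 465–479.

[15] Shalev, A., Lie methods in the theory of pro-$p$ groups, in: *New Horizons in Pro-p Groups*, Progr. Math. **184**, Birkhäuser, Boston, 2000, pp. 1–54.

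[16] Weil, A., Remarks on the cohomology of groups, *Ann. of Math.* **80** (1964), 149–157.
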